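# Quantum hyperbolic operators are quantum Teichmüller intertwiners: a proof from one recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baseilhac and Benedetti proved that the transposed reduced quantum hyperbolic operator of a pseudo-Anosov mapping cylinder intertwines local representations of the quantum Teichmüller space. We give a short proof. The six edge operators of a tetrahedron act on the coefficients of the matrix dilogarithm through the three generators of one triangle algebra. This turns the Chekhov–Fock flip into the first-order recurrence that defines those coefficients. The same computation gives the converse. We also give an elementary proof of the realization theorem, and a precise form of the characterization by traces.

## 1. Introduction

**Previous results.** Bai [Bai] identified the flip intertwiners of local representations [BBL] with Kashaev's $6j$-symbols, up to isomorphism. Mazzoli [M] constructed the distinguished sets of *QT intertwiners*. Baseilhac and Benedetti proved that the transposed quantum hyperbolic operator is one of them [BB, Theorem 1.1]. They then studied which representations and intertwiners arise in this way [BB, Theorem 1.2].

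Their proof of the first theorem factors the matrix dilogarithm into a cyclic dilogarithm of an operator and a double Fourier sum. It commutes the generators through both factors, using the Faddeev–Kashaev functional equation, and builds the representations inductively from triangle parameters. Their second theorem uses the existence of quantum shapes with prescribed weights [BB15, BB17], which rests on Neumann's theory [N]. It also uses an analysis of triangulation moves.

Ishibashi [I] gave another approach. He constructs Kashaev's operators from the cyclic dilogarithm with cluster coefficients, proves that they intertwine local representations, and shows that their composite is conjugate to the operator of [BB]. For boundary-parabolic characters, Garoufalidis and Yu [GY] decompose its trace into Bonahon–Liu–Wong–Yang and $\mathfrak{gl}_1$ invariants.

**What is new.**

1. The main theorem (Theorem A) is proved in Sections 3 and 4 directly from the matrix entries. The proof consists of six index shifts, one recurrence and one telescoping product. It uses no factorization, no function of an operator, and no comparison with a second model.
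2. The local computation is an equivalence. So it also characterizes the quantum hyperbolic operators among state sums, with no analysis of moves.
3. The realization theorem follows from duality for a finite abelian group, without Neumann's theory. It holds for every standard local representation whose holonomy extends to the mapping torus.

Two supplements, Section 6 and the appendix, treat points of [BB] that need more care. In particular, Theorem 1.2(2) of [BB] is false if read literally; see the remark after Theorem B.

**Borrowed ideas.** Equation (9) below is a root-of-unity form of Dimofte's quantized tetrahedron [D]. Fock and Goncharov [FG] find the non-compact intertwiner by solving for its kernel. Lemma 3 appears in other forms in [BB] and [I]. The corner argument in Section 5 is in the spirit of [N] and [BL]. The homology operators in Section 6 go back to Kashaev [K], and a related vanishing of traces appears in [GY].

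## 2. Definitions and statements

Let $N\ge3$ be odd and let $q$ be a primitive $N$-th root of unity. Let $S$ be an oriented punctured surface with $m=-\chi(S)>0$. Let $\phi$ be a pseudo-Anosov diffeomorphism fixing each puncture, with mapping torus $M_\phi$. We follow the conventions of [BB].

Let $V=\mathbb C^N$ have basis $|n\rangle$, $n\in\mathbb Z/N$, and identify $V$ with its dual by this basis. Put

$$A_0|n\rangle=q^{2n}|n\rangle,\qquad A_1|n\rangle=|n+1\rangle,\qquad A_2|n\rangle=q^{1-2n}|n-1\rangle .$$

With indices modulo 3,

$$A_aA_{a+1}=q^2A_{a+1}A_a,\qquad A_aA_{a+1}A_{a+2}=q. \tag{1}$$

Let $Q|n\rangle=N^{-1/2}\sum_j q^{2nj+j^2}|j\rangle$. Shifting $n$ gives $QA_1=A_0Q$, and shifting $j$ gives $QA_0=A_2Q$. By (1),

$$QA_aQ^{-1}=A_{a-1}\quad\text{for all }a. \tag{2}$$

### 2.1 Local representations

This subsection recalls material from [BBL] and [M].

Let $\lambda$ be an ideal triangulation. Label the sides of each triangle $0,1,2$, in the cyclic order fixed by the orientation. Give each triangle a copy of $V$, on which its side labelled $a$ acts by $A_a$. For an edge $e$, let $A_e$ be the product of the operators of its sides. If two of them lie in one triangle, the product is taken to be $q^{-1}A_aA_{a+1}$.

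Nonzero edge weights $x$ define the *standard* local representation of the Chekhov–Fock algebra of $\lambda$:

$$\rho_x(X_e)=x(e)A_e .$$

Every local representation is isomorphic to a standard one. It is classified by its *shear parameters* $x(e)^N$ and its *load* $h=\prod_e x(e)$.

In a square with consecutive vertices $0,1,2,3$, the flip from the diagonal $02$ to $13$ has coordinate change

$$\Phi(X'_{13})=X_{02}^{-1},\qquad
\Phi(X'_E)=\begin{cases}(1+qX_{02})X_E,&E=01,\,23,\\ (1+qX_{02}^{-1})^{-1}X_E,&E=12,\,03.\end{cases} \tag{3}$$

For a flip on $S$, cut along all edges except the diagonal. The coordinate change on $S$ is the restriction of the one on the cut surface. A *representative* of $\rho_x$ on a cut surface is obtained by writing each weight as a product of weights on the copies of its edge.

A local representation $\rho$ of the quantum Teichmüller space $\mathcal T^q_S$ is a family of local representations $\rho_\lambda$, isomorphic to each other through the coordinate changes. They have a common load. Their shear parameters are the shear-bend coordinates of an augmented $PSL_2(\mathbb C)$-representation of $\pi_1S$, the *holonomy*.

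A single $\rho_\lambda$ belongs to such a family exactly when its holonomy is *generic*. This means that the two ends of every essential simple ideal arc go to distinct points of $\mathbb{CP}^1$. Equivalently, no shear parameter on any triangulation is $-1$.

QT intertwiners are defined up to scalars. We use the following parts of their construction in [M].

- **(M1)** On one triangulation, they are the tensor products of isomorphisms between the triangle representations of two representatives.
- **(M2)** For a flip, an isomorphism that intertwines two representatives on the cut surface is a QT intertwiner. We call it *elementary*.
- **(M3)** QT intertwiners are closed under composition and inversion.

### 2.2 The quantum hyperbolic operator

Fix a chain of flips $\lambda=\lambda_0\to\dots\to\lambda_\ell=\lambda'=\phi(\lambda)$ in which every edge of $\lambda$ gets flipped. Each flip is a tetrahedron, and these tetrahedra form a layered triangulation $T$ of $M_\phi$.

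A *weak branching* numbers the vertices of each tetrahedron as in (3), compatibly with the orientation. The bottom faces are $012,023$ and the top faces are $013,123$. In a face $i<j<k$, the sides $ij,ik,jk$ get the labels $0,1,2$.

Each triangle of $\lambda_t$ takes its labels from the tetrahedron of $T$ above it. Thus $\phi$ preserves labels, and we use it to identify the spaces $V^{\otimes 2m}$ of $\lambda$ and $\lambda'$.

The edges $01,23$ have *type* 0, the edges $12,03$ have type 1, and the diagonals $02,13$ have type 2. *Quantum shapes* on a tetrahedron are nonzero numbers $w_0,w_1,w_2$ with

$$w_0^N+w_1^{-N}=1,\qquad w_0w_1w_2=-q. \tag{4}$$

An edge $E$ of type $a$ carries the shape $w(E)=w_a$. A *QH triangulation* has quantum shapes on all its tetrahedra, subject to the *edge relation*: their product around each edge of $T$ is $q^2$.

The classical shapes $w^N$ determine an augmented character $\mathfrak r$ of $M_\phi$. The *weight* $\kappa$ of a simple normal curve on a cusp torus is the product of the shapes of the corners it cuts off, with exponent $\pm1$ according to their side.

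In [BB], $w^N$ is taken near the complete structure. We use only that $\mathfrak r|_S$ is generic. This is necessary for any local representation of $\mathcal T^q_S$ with this holonomy to exist. That it holds near the complete structure is implicit in [BB] and is proved in the appendix.

For $f=\sum f(n)|n\rangle\in V$, define $K(f):V_{012}\otimes V_{023}\to V_{013}\otimes V_{123}$ by

$$K(f)=\sum_{n,k,j}f(n)\,[n,k,j],\qquad [n,k,j]=q^{-k^2-2kj}\,|k+n,\,j\rangle\langle k,\,k+j+n| .$$

The linear map $K$ is injective. By the formula for its entries [BB, end of §3.2], the transposed basic matrix dilogarithm is a nonzero multiple of $K(\omega)$, where

$$\omega(n)=\prod_{s=1}^n\frac{w_1^{-1}}{1-w_0q^{-2s}} . \tag{5}$$

A face of $T$ carries the operator $Q^r$ if its side labelled $a$ from below is labelled $a-r$ from above. Let $L_t$ be the transposed matrix dilogarithm of the $t$-th tetrahedron. Let $R_t$ be the product of the operators on its two top faces. The transposed reduced quantum hyperbolic operator, or *QHI intertwiner*, is

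$$\mathcal H=R_\ell L_\ell\cdots R_1L_1 .$$

Its trace is the reduced quantum hyperbolic invariant. Up to $4N$-th roots of unity, this trace depends only on $(M_\phi,\mathfrak r,\kappa)$ [BB15, BB17]. As in [BB], we quote this fact. It is needed only to call the traces invariants.

### 2.3 Statements

**Theorem A** ([BB, Theorem 1.1]).

1. *A QH triangulation determines local representations $\rho_\lambda,\rho_{\lambda'}$ on $V^{\otimes2m}$ with $\phi^*\rho_{\lambda'}=\rho_\lambda$. They belong to a local representation of $\mathcal T^q_S$ with holonomy $\mathfrak r|_S$, and $\mathcal H$ is a QT intertwiner from $\rho_\lambda$ to $\rho_{\lambda'}$.*
2. *For any other weak branching, the operator intertwines representations canonically isomorphic to these.*

Call a QT intertwiner a *state sum* if it is a product $R_\ell K(f_\ell)\cdots R_1K(f_1)$ of elementary intertwiners between standard representations, with arbitrary $f_t\in V$. This includes the state sums with "rough $q$-shape parameters" of [BB, §4].

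**Theorem B** (cf. [BB, Theorem 1.2]). *Take any isomorphism class of local representations of $\mathcal T^q_S$ whose holonomy extends to $M_\phi$. Let $\rho$ be any member such that $\rho_\lambda$ is standard and $\phi^*\rho_{\lambda'}=\rho_\lambda$.*

1. *There is a QHI intertwiner from $\rho_\lambda$ to $\rho_{\lambda'}$. The load satisfies $h^2=\prod_p\kappa(m_p)$, where $m_p$ is the meridian at the puncture $p$. Among the $N$ loads allowed by the holonomy, this equation determines $h$.*
2. *A QT intertwiner from $\rho_\lambda$ to $\rho_{\lambda'}$ is a state sum if and only if it is proportional to a QHI intertwiner. Thus, up to normalization, the QHI intertwiners are exactly the state sums whose traces are invariants of triples $(M_\phi,\mathfrak r,\kappa)$ with $\mathfrak r$ extending the holonomy of $\rho$.*
3. *Every QT intertwiner from $\rho_\lambda$ to $\rho_{\lambda'}$ either has trace zero, or becomes proportional to a QHI intertwiner after a change of basis in each triangle.*

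Such members $\rho$ exist because the shear parameters of a holonomy that extends to $M_\phi$ are $\phi$-invariant.

**Remark.** Theorem 1.2(2) of [BB] says that the QHI intertwiners are the QT intertwiners "whose traces are well defined invariants". Its proof gives this phrase a meaning only for state sums, and B(2) proves the assertion for these. Lemma 4.8 of [BB] asserts that every QT intertwiner is a state sum, but this fails. Section 6 exhibits conjugate QT intertwiners of which only one is a QHI intertwiner, so no condition on traces can separate them. Part (3) is the statement that holds for all QT intertwiners.

## 3. One tetrahedron

For an edge $E$ of a tetrahedron, let $A_E$ and $A'_E$ be its operators in the bottom and top squares. Put $A_{13}=A'_{02}=1$.

**Lemma 1.** *If $E$ has type $a$, then*

$$A'_E\,K(f)\,A_E^{-1}=K(A_af).$$

*Proof.* We have $\langle l|A_0^{-1}=q^{-2l}\langle l|$, $\ \langle l|A_1^{-1}=\langle l+1|$ and $\langle l|A_2^{-1}=q^{2l-1}\langle l-1|$. These give the last column of the table.

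| $E$ | $A_E$ | $A'_E$ | $A'_E\,[n,k,j]\,A_E^{-1}$ |
|---|---|---|---|
| $01$ | $A_0\otimes1$ | $A_0\otimes1$ | $q^{2n}[n,k,j]$ |
| $23$ | $1\otimes A_2$ | $1\otimes A_2$ | $q^{2n}[n,k,j-1]$ |
| $03$ | $1\otimes A_1$ | $A_1\otimes1$ | $[n+1,k,j]$ |
| $12$ | $A_2\otimes1$ | $1\otimes A_0$ | $[n+1,k-1,j]$ |
| $02$ | $A_1\otimes A_0$ | $1$ | $q^{1-2n}[n-1,k+1,j]$ |
| $13$ | $1$ | $A_2\otimes A_1$ | $q^{1-2n}[n-1,k,j+1]$ |

Now sum over $k$ and $j$. ∎

**Proposition 2.** *Let $x,x'$ be weights on the bottom and top squares, with $x(02)^N\ne-1$, and let $f\ne0$. Then $K(f)$ intertwines $\rho_x\circ\Phi$ with $\rho_{x'}$ if and only if there are quantum shapes $w$ such that $f$ is a multiple of (5) and*

$$x(02)=x'(13)^{-1}=-q^{-1}w_2,\qquad x'(E)=x(E)/w(E)\ \text{ on the four sides}. \tag{6}$$

*In that case $K(f)$ is invertible.*

Note that (4) and (6) imply $x(02)^N\neq-1$.

*Proof.* Write $K=K(f)$, $X_E=x(E)A_E$ and $X'_E=x'(E)A'_E$. By (3), intertwining means

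$$X'_{13}K=KX_{02}^{-1},\qquad X'_EKX_E^{-1}=K(1+qX_{02}),\qquad X'_FKX_F^{-1}(1+qX_{02}^{-1})=K \tag{7}$$

for $E$ of type 0 and $F$ of type 1. By Lemma 1, the first equation says that $x'(13)=x(02)^{-1}$. The other two force $x/x'$ to agree on opposite sides. So we may define $w_0,w_1,w_2$ by (6).

Put $B_a=A_a/w_a$. By Lemma 1, on a side of type $a$ the operation $K\mapsto X'_EKX_E^{-1}$ acts on $f$ as $B_a$. Right multiplication by $qX_{02}$ acts as $-B_2^{-1}$, and right multiplication by $qX_{02}^{-1}$ acts as $-q^2B_2$. Since $q^2B_2B_1=B_1B_2$, the last two equations of (7) become

$$B_0f=f-B_2^{-1}f,\qquad B_1f-B_1B_2f=f. \tag{8}$$

Apply $B_1B_2$ to the first equation. Given the second, it is equivalent to $B_1B_2B_0f=-f$. By (1), this says $w_0w_1w_2=-q$. Then $B_1B_2=-B_0^{-1}$, and the second equation reads

$$(B_0^{-1}+B_1)f=f,\qquad\text{that is,}\qquad (1-w_0q^{-2n})f(n)=w_1^{-1}f(n-1). \tag{9}$$

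This is the recurrence defining (5). It has a nonzero $N$-periodic solution exactly when $1-w_0^N=w_1^{-N}$.

Finally, the image of $K$ is nonzero and is invariant under all the $A'_E$. These generate $\operatorname{End}(V\otimes V)$, so $K$ is onto. ∎

## 4. Proof of Theorem A and of Theorem B(2)

Suppose that each tetrahedron has quantum shapes. A *run* is a sequence of weights $x_t$ on $\lambda_t$ obeying (6) at each flip. An edge that occurs twice as a side is divided twice, and edges outside the square keep their weights. The run is *closed* if $x_\ell(\phi e)=x_0(e)$ for all $e$.

**Lemma 3.** *A closed run exists if and only if the edge relations hold. It is then unique:*

$$x_t(e)=-q^{-1}\cdot\big(\text{product of the shapes at $e$ above }\lambda_t\big). \tag{10}$$

*Proof.* Follow an edge of $T$ upwards, continuing from $\lambda_\ell$ to $\lambda_0$ by $\phi^{-1}$. It is born as a top diagonal, with weight $-q/w_2$. Its weight is divided by its shape each time it is a side. It dies as a bottom diagonal, where its weight must be $-q^{-1}$ times its shape. These conditions are compatible exactly when the product of all its shapes is $q^2$. Reading them backwards gives (10). ∎

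**Proof of Theorem A.** Take the closed run and put $\rho_\lambda=\rho_{x_0}$ and $\rho_{\lambda'}=\rho_{x_\ell}$. Since the run is closed, $\phi^*\rho_{\lambda'}=\rho_\lambda$.

By (10), $-x_0(e)^N$ is the product of the classical shapes between the two triangles at $e$. So $x_0(e)^N$ is the shear-bend coordinate of $\mathfrak r|_S$, and $\rho_\lambda$ belongs to a local representation of $\mathcal T^q_S$ with that holonomy.

For the $t$-th flip, take any representative of $\rho_{x_{t-1}}$ on the cut surface and change its weights by (6). The new weights multiply to $x_t$ when the edges are glued back. By Proposition 2, $L_t$ is an isomorphism intertwining the two representatives, with the top faces labelled from below. By (2), $R_t$ converts these labels to those of $\lambda_t$.

So $R_tL_t$ is an elementary intertwiner from $\rho_{x_{t-1}}$ to $\rho_{x_t}$. Hence $\rho_{\lambda'}$ can be taken in the same family as $\rho_\lambda$, and $\mathcal H$ is a QT intertwiner by (M3).

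For part (2), note that (10) does not involve the branching. Another branching only shifts the labels of each triangle $\tau$ from $a$ to $a-r_\tau$, with $r_\tau\in\{0,1,2\}$. By (2), the canonical isomorphism is $\bigotimes_\tau Q^{r_\tau}$. ∎

**Proof of Theorem B(2).** We have just written $\mathcal H$ as a state sum. Conversely, apply Proposition 2 to each factor of a state sum. Each $K(f_t)$ is a multiple of a matrix dilogarithm with quantum shapes, and the weights form a run. The run is closed because $\phi^*\rho_{\lambda'}=\rho_\lambda$. By Lemma 3, the shapes form a QH triangulation, which determines the given representations. ∎

## 5. Proof of Theorem B(1)

Write $\rho_\lambda=\rho_{x_0}$ and start a run at $x_0$, choosing the shapes as we go. At each flip, (6) prescribes $w_2$. Then (4) leaves $N$ choices:

$$w_0^N=(1+x(02)^N)^{-1},\qquad w_0w_1=x(02)^{-1}. \tag{11}$$

By Proposition 2, the $x_t^N$ are the shear parameters of $\rho$, whatever we choose. They are never $-1$, so the run never stops. They are $\phi$-invariant, so

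$$\xi(e)=x_0(\phi^{-1}e)/x_\ell(e)$$

is an $N$-th root of unity for each edge $e$ of $\lambda'$. By Lemma 3, it suffices to find a run with $\xi=1$.

The rules are monomial in the choices. Hence the vectors $\xi$ of all runs form a coset of a subgroup of $\mu_N^{3m}$, where $\mu_N$ is the group of $N$-th roots of unity. By duality for finite abelian groups, it is enough to prove the following.

> If a monomial $\xi^n=\prod_e\xi(e)^{n_e}$ is the same for all runs, then it equals 1.

*Puncture monomials.* Let $P_p(x)$ be the product of $x$ over the edge-ends at the puncture $p$. At each vertex of a flipped square, the two sides are divided by $w_0w_1$ in total. By (11), the loss or gain of the diagonal compensates for this. So $P_p(x_t)$ does not depend on $t$. Since $\phi$ fixes $p$, we get $P_p(\xi)=1$.

*The general case.* Extend $n$ downwards to all edges of the cylinder by $n_{02}=n_{12}+n_{03}-n_{13}$. By (6) and (11),

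$$x_t^n=x_{t-1}^n\;w_0^{\,n_{12}+n_{03}-n_{01}-n_{23}} .$$

Suppose that $x_t^n$ is the same for all runs. Varying the $t$-th choice shows that $N$ divides the exponent of $w_0$. Then $x_{t-1}^n$ is also the same for all runs. By descending induction, every tetrahedron satisfies

$$n_{01}+n_{23}\equiv n_{12}+n_{03}\equiv n_{02}+n_{13}\pmod N. \tag{12}$$

Give the corner at $i$ of a face $ijk$ the number $n_{ij}+n_{ik}-n_{jk}$ modulo $N$. Equation (12) says that the three corners at each vertex of a tetrahedron have equal numbers.

Every edge of $\lambda'$ was created by a flip, so its two adjacent triangles are joined by a fan of tetrahedra around it. Therefore all corners of $\lambda'$ at a puncture $p$ have the same number $c_p$. An edge $e$ from $p$ to $p'$ then has $2n_e\equiv c_p+c_{p'}$, and so

$$\xi^{2n}=\prod_pP_p(\xi)^{c_p}=1 .$$

Since $N$ is odd, $\xi^n=1$. This gives the required QH triangulation. Each $w_2^N$ is minus a shear parameter of $\rho$, so the classical shapes are near those of the complete structure when the holonomy is.

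*The load.* Push $m_p$ off $\lambda$ to the upper side. It passes through all the cusp corners above each edge-end at $p$, and makes one U-turn between consecutive edge-ends. After cancelling arcs that backtrack, straightening a U-turn replaces two corners of a cusp triangle by the inverse of the third. By (4), this is a factor $-q^{-1}$.

So (10) gives $\kappa(m_p)=P_p(x_0)$. Every edge has two ends, hence $\prod_p\kappa(m_p)=h^2$. The holonomy fixes $h^N$ and $N$ is odd, so $h$ is determined. ∎

## 6. Traces of arbitrary QT intertwiners

A *monomial* now means a nonzero scalar times a product of side operators. We write $\doteq$ for equality up to a nonzero scalar. The monomials of $\lambda$ modulo scalars form a group $G\cong(\mathbb Z/N)^{4m}$, on which the commutator is a perfect pairing. Conjugation by a monomial takes standard representations to standard representations.

**Proof of Theorem B(3).** Let $L$ be a QT intertwiner, and take $\mathcal H$ from B(1). By (M1) and (M3), $g=L\mathcal H^{-1}$ is a tensor product of isomorphisms between standard triangle representations. Each factor rescales $A_0$ and $A_1$ by $N$-th roots of unity. By Schur's lemma, $g$ is therefore a monomial. It commutes with $\rho_\lambda$.

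Let $Z_t$ be the operator $A_{02}$ of the $t$-th flip, and let $C_t=R_tK(|0\rangle)$. The operator $K(|0\rangle)$ permutes the basis up to scalars, so $C_t$ is invertible. Lemma 1 gives

$$K(A_2^j|0\rangle)=K(|0\rangle)Z_t^{-j}.$$

Hence the operators $R_tK(f)$ are exactly the operators $C_t\psi(Z_t)$ with $\psi$ a polynomial. Together with (2) and Lemma 1 for $f=|0\rangle$, this also shows that $C_t$ conjugates monomials to monomials.

Put $C=C_\ell\cdots C_1$ and $\hat Z_t=(C_\ell\cdots C_t)Z_t(C_\ell\cdots C_t)^{-1}$. Writing $R_tL_t=C_t\psi_t(Z_t)$, we get

$$\mathcal H=\psi_\ell(\hat Z_\ell)\cdots\psi_1(\hat Z_1)\,C .$$

Let $G_0\subset G$ be the subgroup of the classes $u^{-1}\,CuC^{-1}\,\hat Z_1^{n_1}\cdots\hat Z_\ell^{n_\ell}$, where $u$ is a monomial and $n_t\in\mathbb Z$.

*Case $g\in G_0$.* Choose $u$ and $n_t$ representing $g$. Put $u_0=u$ and $u_t=C_tu_{t-1}Z_t^{n_t}C_t^{-1}$. Then $u_\ell\doteq ug$, so $uLu^{-1}\doteq u_\ell\mathcal Hu_0^{-1}$. This is the product of the factors

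$$u_t\,R_tL_t\,u_{t-1}^{-1}=C_t\cdot u_{t-1}Z_t^{n_t}\psi_t(Z_t)u_{t-1}^{-1}.$$

Each factor is $C_t$ times a polynomial in $Z_t$. Each is also an elementary intertwiner between standard representations. So $uLu^{-1}$ is a state sum, with the representation $u\rho_\lambda u^{-1}$ at both ends. By B(2), it is proportional to a QHI intertwiner.

*Case $g\notin G_0$.* Some monomial $v$ commutes with $G_0$ but not with $g$. Then $v$ commutes with every $\hat Z_t$. Moreover $C^{-1}vC$ and $v$ have the same commutator with every monomial, so $C^{-1}vC=\varepsilon v$ for a scalar $\varepsilon$. Since $v^N$ is a scalar, $\varepsilon^N=1$.

The involution $|n\rangle\mapsto|-n\rangle$, applied in all factors, commutes with $Q$ and $K(|0\rangle)$, hence with $C$. It conjugates $v$ to a multiple of $v^{-1}$. Thus $\varepsilon=\varepsilon^{-1}$, and so $\varepsilon=1$.

Now $v$ commutes with $\mathcal H$, so $vLv^{-1}=\zeta L$ with $\zeta\ne1$. Therefore $\operatorname{Tr}L=0$. ∎

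**Example: the change of basis is necessary.** Let $S$ be the once-punctured torus. For an oriented edge $e$, let $U_e$ be the operator of its left side times the inverse of the operator of its right side.

After a cyclic relabelling, the three edges $e_a$ bounding one triangle have $U_{e_a}=A_a\otimes A_a^{-1}$. These commute with all $A_b\otimes A_b$. By (1), they extend to operators $U_c$, for $c\in H_1(S)=\mathbb Z^2$, satisfying

$$U_cU_d=q^{2\langle c,d\rangle}U_{c+d},$$

where the intersection form has $\langle e_a,e_{a+1}\rangle=1$.

Each of the two edges that survive a flip is a pair of opposite sides of the square. By Lemma 1, every $R_tK(f)$ intertwines their operators $U_e$, and hence all the $U_c$. So every product $H$ of such factors, along any chain from $\lambda$ to $\phi(\lambda)$, satisfies

$$HU_{\phi c}=U_cH\quad\text{for all }c. \tag{13}$$

By (M1), each $U_d\mathcal H$ is a QT intertwiner. It satisfies (13) only if $d\equiv0\pmod N$. On the other hand,

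$$U_{\phi c}^{-1}\,\mathcal H\,U_{\phi c}\doteq U_{c-\phi c}\,\mathcal H .$$

For the figure-eight monodromy $\phi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, the matrix $1-\phi$ is invertible over $\mathbb Z$. So the $N^2$ projective classes $U_d\mathcal H$ are all conjugate, and only one of them is a QHI intertwiner.

## Appendix. Genericity near the complete structure

**Lemma 4.** *Every augmented representation of $\pi_1M_\phi$ close enough to the hyperbolic holonomy is generic on $S$.*

*Proof.* Fix disjoint equivariant horoballs for the complete structure. We first bound how deep the geodesic realizing a simple arc $\alpha$ can enter a horoball $B$ other than the two at its ends.

Extend $\alpha$ to an ideal triangulation and take its pleated surface $F:\mathbb H^2\to\mathbb H^3$. This is an equivariant 1-Lipschitz map, for a complete metric of area $2\pi m$ on $S$. The stabilizer of $B$ in $\pi_1S$ is cyclic and peripheral, so we may assume that it is generated by $z\mapsto z+1$.

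The lift $\tilde\alpha$ does not end at $\infty$ and does not cross its translate. So its height is at most $1/2$. Suppose that $F$ sends a point of $\tilde\alpha$, which we may take to be $iy$, to depth $R>1$ in $B$. The rectangle

$$|\operatorname{Re}z|<y,\qquad ye^{1-R}<\operatorname{Im}z<y$$

lies within distance $R$ of $iy$, so it maps into $B$. Its width is at most 1, so it embeds in $S$. Comparing areas gives $2(e^{R-1}-1)\le2\pi m$.

Shrink the horoballs by more than this bound on $R$. The geodesic of every simple arc now consists of two rays normal to horospheres, joined by a segment lying over one fixed compact core of $M_\phi$.

By the Ehresmann–Thurston principle [CEG, §I.1.7], a nearby representation has a developing map on this core that is $C^2$-close to the original on a compact fundamental domain. By equivariance, it sends all these segments to curves of uniformly small curvature. At their ends, these curves make uniformly small angles with the geodesic rays to the deformed cusp points.

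After rounding the two corners, the deformed endpoints of $\tilde\alpha$ are joined by a curve of curvature less than $1/2$. Such a curve is a quasi-geodesic, so its endpoints are distinct. ∎
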